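\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
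\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Finite determinacy of the Du Bois property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n$ there is an integer $N$ with the following property. If $R$ is a Du Bois singularity of embedding dimension at most $n$ and $R'$ agrees with $R$ modulo the $N$-th power of the maximal ideal, then $R'$ is Du Bois if and only if it has the same Hilbert function as $R$. The singularities need not be isolated, normal, or Cohen--Macaulay. It follows that Du Bois singularities and rational singularities are stable under small perturbations of a filter-regular sequence. We also show that Du Bois singularities, and in particular log canonical singularities, of a given embedding dimension have only finitely many Hilbert functions.
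\end{abstract}

\maketitle

\section{Introduction}

How much of a singularity can be read off from finitely many terms of its equations? For isolated singularities there are strong answers. Samuel \cite{Sam} proved that an isolated hypersurface singularity is determined up to isomorphism by a finite jet, and this was extended by Hironaka \cite{Hir} and by Cutkosky and Srinivasan \cite{CS}. For non-isolated singularities, terms of arbitrarily high order can change the isomorphism class (see \cite{GP}), and the problem becomes to find out what they leave unchanged.

Numerical invariants are by now well understood. Eisenbud \cite{Eis} studied the homology of perturbed complexes. Ma, Quy and Smirnov \cite{MQS}, answering a question of Srinivas and Trivedi \cite{ST1}, showed that a small perturbation of a filter-regular sequence does not change the Hilbert function of the quotient. Effective versions are given in \cite{QT,TT}, and Betti numbers are treated in \cite{Dua}.

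Less is known about the classes of singularities used in birational geometry. De Stefani and Smirnov \cite{DS} call a property \emph{$\m$-adically stable} if it passes from $R/(f)$ to $R/(f+\varepsilon)$ whenever $f$ is a nonzerodivisor and $\varepsilon$ has high order. They showed that, under mild assumptions, stability implies deformation. In characteristic $p$ they proved that F-rationality is stable and that F-injectivity is stable in many cases. Their order of perturbation depends on $p$, so these results do not pass to characteristic zero. There the corresponding classes are the rational and the Du Bois singularities; the latter contain all log canonical singularities \cite{KK}. Both classes deform, by theorems of Elkik \cite{Elk} and of Kov\'acs and Schwede \cite{KS}.

Stability is already a substantial statement for Du Bois hypersurfaces. In that case it amounts to the $\m$-adic semicontinuity of log canonical thresholds, proved by Koll\'ar \cite{Kol} and by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, which was the key step towards the ascending chain condition for thresholds on smooth varieties. That theorem concerns a varying ideal on a fixed log canonical variety, and it does not apply to general Du Bois singularities.

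Our main result treats all Du Bois singularities. It says that, beyond an order that depends only on the embedding dimension, the Hilbert function is the only obstruction to stability.

\begin{mainthm*}[Theorem \ref{main}]
For every $n$ there exists $N=N(n)$ with the following property. Let $(R,\m)$ and $(R',\m')$ be excellent local $\QQ$-algebras with $R/\m^N\cong R'/\m'^N$. Suppose that $R$ is Du Bois of embedding dimension at most $n$. Then $R'$ is Du Bois if and only if $R$ and $R'$ have the same Hilbert function.
\end{mainthm*}

For complete intersections this follows from the theory of thresholds mentioned above, see \cite[Section 3]{MN}. To our knowledge it is new for Cohen--Macaulay rings, even if $N$ is allowed to depend on $R$. For such rings the condition on Hilbert functions can be replaced by equality of dimensions (Corollary \ref{CM}). Combining the Main Theorem with \cite{MQS}, we obtain the characteristic zero counterparts of the results of De Stefani and Smirnov, with no further hypothesis on the ambient ring.

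\begin{corollary*}[Corollary \ref{sequence} and Theorem \ref{rational}]
Let $(A,\m)$ be an excellent local $\QQ$-algebra and $f_1,\dots,f_r\in\m$ a filter-regular sequence. If $A/(f_1,\dots,f_r)$ is Du Bois, or has rational singularities, then the same is true of $A/(f_1+\varepsilon_1,\dots,f_r+\varepsilon_r)$ for all $\varepsilon_i\in\m^N$ and $N\gg0$.
\end{corollary*}

Along the way we prove that Du Bois rings of embedding dimension at most $n$ have only finitely many Hilbert functions, and that the same holds for F-pure rings, independently of the characteristic (Theorem \ref{finite}). Srinivas and Trivedi \cite{ST2} proved such a finiteness theorem for Cohen--Macaulay rings of given dimension and multiplicity, and showed that it fails for local domains.

The constant in the Main Theorem is necessarily large. Let $s_1,s_2,\ldots=2,3,7,43,\dots$ be Sylvester's sequence. The hypersurface
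\[
x_1^{s_1}+\dots+x_{n-1}^{s_{n-1}}+x_n^{s_n-1}=0
\]
is Du Bois, and it ceases to be so when the last term is removed. Hence $N(n)\geq s_n$, which is doubly exponential in $n$. For rational singularities there is no uniform constant at all, as $xy+z^N$ and $xy$ show. For a given $R$ we obtain an explicit order in terms of a log resolution (Theorem \ref{explicit}), but our proof of uniformity is not effective.

\begin{question}
Is there a doubly exponential upper bound for $N(n)$?
\end{question}

The proof starts from an idea of Du Bois and Jarraud \cite{DJ}, also central in \cite{KS,KK2}: cohomology classes that come from the constant sheaf lift to every thickening. A perturbation is not a thickening, and it is not given as a member of a family that degenerates to $R$. However, on an embedded resolution of $R$, the strict transforms of all small perturbations meet the closed fiber inside one fixed projective set $Z$. We lift classes to the formal neighborhood of $Z$ and show that they span the local cohomology of the perturbed ring. Hodge theory then forces that ring to be Du Bois.

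Section \ref{prelim} sets up this lifting. In Section \ref{hilbert} we prove an Artin--Rees bound for Du Bois rings and deduce the finiteness of Hilbert functions. The Main Theorem is proved in Section \ref{mainsec}, and Section \ref{applications} applies it to local cohomology and to rational singularities.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $K$ is a field of characteristic zero, $S=K[[x_1,\dots,x_n]]$ with $n\geq2$, and $\m$ is the maximal ideal of $S$. For an ideal $I\subseteq\m$ we write $R=S/I$ and $X=\Spec R$, and we put $U=\Spec S\setminus\{\m\}$. Hilbert functions and associated graded modules are taken with respect to $\m$. A \emph{free resolution} of $R$ means a finite free resolution $F$ over $S$ with $F_0=S$, not necessarily minimal.

\begin{definition}[cf.\ \cite{Eis}]
An \emph{approximation of order $N$} of $F$ is a complex $F'$ with the same terms as $F$ whose differentials are congruent to those of $F$ modulo $\m^N$.
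\end{definition}

In this situation $H_0(F')=S/I'$ with $I+\m^N=I'+\m^N$.

A \emph{model} is a projective birational morphism $\pi\colon Y\to\Spec S$ such that $Y$ is regular and $\m\cO_Y=\cO_Y(-E)$ is invertible. It is a \emph{log resolution} of a nonzero ideal $I\subseteq\m$ if $I\cO_Y=\cO_Y(-G)$ for a divisor $G$ with simple normal crossing support. We then write
\[
G_{\red}=H+E_{\red},\qquad Z=H\cap E_{\red},
\]
and denote by $\widehat Y$ the formal completion of $Y$ along $Z$. The objects attached to log resolutions $Y'$ and $Y_1$ are decorated in the same way.

\begin{definition}\label{DB}
The ring $R=S/I$ is \emph{Du Bois} if $I=0$ or if $R\to\RR\pi_*\cO_{G_{\red}}$ is a quasi-isomorphism for a log resolution $\pi$ of $I$.
\end{definition}

This is Schwede's form of the definition \cite{Sch}: the complex $\RR\pi_*\cO_{G_{\red}}$ does not depend on $\pi$ and is the Du Bois complex $\underline\Omega^0_X$. See \cite{GM} for the theory over excellent schemes. Du Bois rings are reduced. Since log resolutions are preserved by regular base change, the Du Bois property of an excellent local $\QQ$-algebra is unaffected by completion and by extension of the coefficient field. Finitely many power series have their coefficients in a countable field, so we may assume that $K=\CC$ whenever this is convenient. We do so for the rest of this section.

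Since a point is Du Bois, $\RR\pi_*\cO_{E_{\red}}=\CC$. Therefore $R$ is Du Bois if and only if
\begin{equation}\label{ideal form}
\m R\longrightarrow\RR\pi_*\cO_H(-E_{\red})\quad\text{is a quasi-isomorphism.}
\end{equation}

For a bounded complex $\cG$ of coherent sheaves on $Y$ and $k\in\ZZ$ we set
\[
H^j_k(\cG)=H^j(Y,\cG(kE)),\qquad
\widehat H^j_k(\cG)=H^j(\widehat Y,\cG(kE)|_{\widehat Y}).
\]
We call $k$ the \emph{level}. The inclusion $\cO_Y\subseteq\cO_Y(E)$ induces maps that raise the level by one, all denoted by $u$. The direct limits along $u$ are written $H^j_\infty$ and $\widehat H^j_\infty$. By the theorem on formal functions, $H^j_k(\cO_H)=\widehat H^j_k(\cO_H)$.

The complex $\RR\pi_*\cO_Y(kE)$ can be computed on the blowup of $\m$, and it equals $\m^{-k}$ for $k\leq0$. Thus, for a free resolution $F$ of $R$, the modules $H^j_k(\pi^*F)$ do not depend on the model, and
\begin{equation}\label{levels}
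H^j_k(\pi^*F)=H_{-j}(\m^{-k}F)\ \text{ for }k\leq0,\qquad
H^j_\infty(\pi^*F)=H^j(U,\cO_X).
\end{equation}

\begin{lemma}\label{orlov}
If $\RR\pi_*\cG=0$, then $u^{n-1}$ kills $H^j_k(\cG)$ for all $j$ and $k$.
\end{lemma}
\begin{proof}
After pushing $\cG$ forward, we may assume that $Y$ is the blowup of $\m$. By Orlov's blowup formula (\cite{Orl}; see \cite{BeS} for general schemes), the kernel of $\RR\pi_*$ has a semiorthogonal decomposition with components generated by $\cO_E(-n+1),\dots,\cO_E(-1)$. So $\cG$ is an iterated extension of $n-1$ complexes pushed forward from $E$, and $u$ is zero on each of them.
\end{proof}

\begin{lemma}\label{completion}
Let $Y$ be a log resolution of some ideal, and let $F$ be a free resolution of $S/I$. Suppose that $I\cO_Y\supseteq\cO_Y(-cE)$ at every point of $E\setminus Z$. Then $u^{c(n+1)}$ kills the kernel and the cokernel of $H^j_k(\pi^*F)\to\widehat H^j_k(\pi^*F)$. In particular, $\widehat H^j_\infty(\pi^*F)=H^j(U,\cO_X)$.
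\end{lemma}
\begin{proof}
Let $\Phi(\cG)$ be the cone of $\RR\Gamma(Y,\cG)\to\RR\Gamma(\widehat Y,\cG|_{\widehat Y})$. By the theorem on formal functions, $\Phi$ vanishes on coherent sheaves whose support meets $E$ only inside $Z$. A cohomology sheaf $\mathcal H$ of $\pi^*F(kE)$ is killed by $I$, so the image of $u^c\colon\mathcal H\to\mathcal H(cE)$ is such a sheaf. Hence $u^c$ is zero on $\Phi(\mathcal H)$. Since $S/I$ has projective dimension at most $n$, at most $n+1$ of the sheaves $\mathcal H$ are nonzero, and the lemma follows.
\end{proof}

We next record the input from Hodge theory. It uses the standard cyclic covering construction \cite[\S3]{EV}. For $\lambda\in\QQ$ we abbreviate $\cO_Y(\lfloor\lambda E\rfloor)$ to $\cO_Y(\lambda E)$, and write $\cO_H(\lambda E)$ for its restriction to $H$.

\begin{proposition}\label{hodge}
Fix an integer $b>0$ and finitely many log resolutions, possibly of different ideals. Let $e$ be a common multiple of the coefficients of their divisors $E$. For each of these resolutions $Y$ there are subspaces
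\[
V^j_\lambda(Y)\subseteq H^j(\widehat Y,\cO_Y(\lambda E)|_{\widehat Y}),\qquad\lambda\in\tfrac1e\ZZ,\quad 0\leq\lambda<b,
\]
such that $V^0_0(Y)$ contains the constants and the following hold.
\begin{enumerate}
\item If $\nu,\kappa\in\frac1e\ZZ$ and $-\frac1e\leq\nu\leq\kappa<b$, then the natural map
\[
H^j(\cO_H(\nu E))\oplus\bigoplus_{\nu<\lambda\leq\kappa}V^j_\lambda(Y)\longrightarrow H^j(\cO_H(\kappa E))
\]
is bijective for all $j$. Thus $H^j(\cO_H(\kappa E)/\cO_H(\nu E))=\bigoplus_{\nu<\lambda\leq\kappa}V^j_\lambda(Y)$.
\item If $\mu\colon Y'\to Y$ is an $S$-morphism between two of the resolutions with $\mu(Z')\subseteq Z$, then $\mu^*V^j_\lambda(Y)\subseteq V^j_\lambda(Y')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g$ be a general form of degree $b$ in $x_1,\dots,x_n$. On each $Y$ its divisor is $bE+D$, where $D+H+E_{\red}$ has simple normal crossings. This follows from Bertini's theorem on the strata contained in $E$, since all closed points of $Y$ lie on $E$. Put $a=be$ and let $p\colon\cY\to Y$ be the normalization of the cover $w^a=g$. Let $\cZ=p^{-1}(Z)_{\red}$, a projective scheme over $\CC$. The group of $a$-th roots of unity acts on $\cY$, and the eigenspace decompositions are
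\[
p_*\cO_\cY=\bigoplus_\lambda w^{e\lambda}\cO_Y(\lambda E),\qquad
p_*\cO_\cZ=\bigoplus_\lambda w^{e\lambda}\cQ_\lambda,
\]
where $\cQ_\lambda=\cO_H(\lambda E)/\cO_H((\lambda-\frac1e)E)$ and $\lambda$ ranges as in the statement.

To see the second formula, choose formal coordinates $z_i$ on $Y$ in which $g$ is a monomial and $H$ is a union of coordinate hyperplanes. Then $\cY$ is locally the quotient of $\Spec\CC[[z_1^{1/a},\dots,z_n^{1/a}]]$ by a finite diagonal group, and $\cZ$ is the quotient of a reduced union of coordinate subspaces. Its ideal is spanned by the monomials that vanish along $H$ or along all of $E$, which gives the formula. This description also shows that $\cZ$ is Du Bois, because unions of coordinate subspaces are Du Bois, and so are finite quotients of Du Bois schemes \cite{Kov}.

Consequently $H^j(\cZ,\CC)\to H^j(\cZ,\cO_\cZ)$ is the projection onto the zeroth graded piece of the Hodge filtration \cite{DB}. Let $H^j(\cZ,\CC)=\bigoplus I^{p,q}$ be Deligne's splitting of the mixed Hodge structure, which is functorial \cite[Section 3.1]{PS}. Then $V^j=\bigoplus_qI^{0,q}$ maps isomorphically onto $H^j(\cZ,\cO_\cZ)$.

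Each infinitesimal neighborhood $\cZ_l$ of $\cZ$ in $\cY$ is projective over $\CC$. By GAGA, the inclusion of the constant sheaf gives an equivariant map
\[
V^j\longrightarrow\varprojlim_l H^j(\cZ_l,\cO_{\cZ_l})=\bigoplus_\lambda w^{e\lambda}H^j(\widehat Y,\cO_Y(\lambda E)|_{\widehat Y}).
\]
We write its image as $\bigoplus_\lambda w^{e\lambda}V^j_\lambda(Y)$. By construction, the composite
\[
V^j_\lambda(Y)\longrightarrow H^j(\cO_H(\lambda E))\longrightarrow H^j(\cQ_\lambda)
\]
is bijective for every $j$. So the long exact sequence of $\cQ_\lambda$ breaks into split short exact sequences, and (1) follows by induction on $\kappa$. In (2), the morphism $\mu$ lifts equivariantly to the covers and maps $\cZ'$ to $\cZ$, so the assertion follows from the functoriality of the splitting.
\end{proof}

Note that $\cO_H(-\frac1eE)=\cO_H(-E_{\red})$. As $b$ is arbitrary, we get inclusions
\begin{equation}\label{injective}
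H^j(\cO_H(-E_{\red}))\subseteq H^j_0(\cO_H)\subseteq H^j_1(\cO_H)\subseteq\dots\subseteq H^j_\infty(\cO_H).
\end{equation}
We call a class in $H^j(U,\cO_X)$ \emph{trivial} if it is zero, or if $j=0$ and it comes from $\m$.

\begin{corollary}\label{criterion}
Let $Y$ be a log resolution of $I$ and suppose that $\depth R>0$. Assume that, for all $j$, every class in $H^j(U,\cO_X)$ whose image in $H^j_\infty(\cO_H)$ lies in $H^j(\cO_H(-E_{\red}))$ is trivial. Then $R$ is Du Bois.
\end{corollary}
\begin{proof}
Apply local cohomology to the map in \eqref{ideal form}. In degree zero both sides vanish, by the assumption on the depth and by \eqref{injective}. In degree $j+1$ we get
\[
H^j(U,\cO_X)/\{\text{trivial classes}\}\longrightarrow H^j_\infty(\cO_H)/H^j(\cO_H(-E_{\red})).
\]
This map is injective by hypothesis. It is surjective by Proposition \ref{hodge}, because $V^j_\lambda(Y)\to H^j_\infty(\cO_H)$ factors through $\widehat H^j_\infty(\pi^*F)=H^j(U,\cO_X)$. So the cone of \eqref{ideal form} has no local cohomology. As its cohomology is bounded and finitely generated, it is zero.
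\end{proof}

\section{Hilbert functions of Du Bois rings}\label{hilbert}

We begin with an Artin--Rees bound for all syzygies of a Du Bois ring. It is close in spirit to the theorem of Lazarsfeld and Lee on syzygies of multiplier ideals \cite{LL} and to the derived Brian\c{c}on--Skoda theorem of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}.

\begin{proposition}\label{AR}
Let $R=S/I$ be Du Bois with $I\neq0$, let $F$ be a free resolution of $R$, and let $\pi$ be a log resolution of $I$.
\begin{enumerate}
\item The kernel and the cokernel of $H^j_k(\pi^*F)\to H^j_k(\cO_H)$ are killed by $u^n$.
\item An element of $H^j_k(\pi^*F)$ that is killed by a power of $u$ is killed by $u^n$.
\item The image $B_j$ of $F_{j+1}\to F_j$ satisfies $B_j\cap\m^{k+n}F_j\subseteq\m^kB_j$ for all $j,k\geq0$. In particular, $I\cap\m^{k+n}\subseteq\m^kI$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{orlov} applies to the cone of $\pi^*F\to\cO_{G_{\red}}$, and the kernel of $\cO_{G_{\red}}\to\cO_H$ is killed by $u$. This gives (1).

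The module $H^j_k(\cO_H)$ has no $u$-torsion if $k\geq0$, by \eqref{injective}, or if $j\leq0$, because $u$ is injective on $\cO_H$. In these cases (2) follows from (1). If $k<0$ and $j>0$, then $H^j_k(\pi^*F)=0$ by \eqref{levels}.

Finally, an element of $B_j\cap\m^{k+n}F_j$ defines a class in $H_j(\m^{k+n}F)$ that vanishes in $H_j(F)$. By (2) and \eqref{levels} it vanishes in $H_j(\m^kF)$, which is (3).
\end{proof}

Part (3) is trivially true for $I=0$, since $F$ is then split. The ideal $(x_1\cdots x_n)$ shows that the constant $n$ is optimal.

\begin{lemma}\label{jet}
Let $M$ be a finitely generated free $S$-module. Among the submodules $B$ with $B\cap\m^{k+n}M\subseteq\m^kB$ for all $k\geq0$, the module $\gr(M/B)$ and the lengths $\ell(B/\m^kB)$ depend only on $B+\m^{n+1}M$.
\end{lemma}
\begin{proof}
The initial forms of $B$ of degree less than $n$ clearly depend only on $B+\m^{n+1}M$. By hypothesis, those of degree $k+n$ form the kernel of the surjection
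\begin{equation}\label{initial}
\frac{\m^k(B+\m^{n+1}M)}{\m^{k+n+1}M}\longrightarrow\frac{\m^k(B+\m^nM)}{\m^{k+n}M}.
\end{equation}
This proves the first assertion. The second follows, because the hypothesis gives $B/\m^kB\cong(B+\m^{k+n}M)/\m^k(B+\m^nM)$.
\end{proof}

The next theorem refines the boundedness of the multiplicity of such rings, which goes back to Huneke and Watanabe in the F-pure case \cite{HW}.

\begin{theorem}\label{finite}
For every $n$, only finitely many Hilbert functions occur among excellent local rings of embedding dimension at most $n$ that are Du Bois, or F-pure of any prime characteristic.
\end{theorem}
\begin{proof}
We may assume that the ring is $R=S/I$, where $K$ may now have positive characteristic. We first check that $I\cap\m^{k+n}\subseteq\m^kI$ also holds if $R$ is F-pure. Let $\pi$ be the blowup of $\m$, for which Lemma \ref{orlov} is valid in any characteristic. Put $\overline X=\pi^{-1}(X)_{\red}$ and $\Omega=\RR\pi_*\cO_{\overline X}$, and let $H$ be the closure of $\overline X\setminus E$. The direct limit of $\Omega$ along Frobenius is the perfection of $R$, by descent for blowups of perfect schemes \cite[Section 4]{BhS}. Since $R$ is complete and F-pure, it is a direct summand of its perfection, and hence of $\Omega$. The proof of Proposition \ref{AR} shows that $u^n$ kills the $u$-torsion of $H^0_k(\mathbf L\pi^*\Omega)$. The same is then true for $H^0_k(\pi^*F)$, and this gives the inclusion.

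By \eqref{initial}, the Hilbert function of $R$ is now determined by its first $n$ values and by the Hilbert functions of the two graded modules
\[
\bigoplus_{k\geq0}\m^k/\m^k(I+\m^l),\qquad l=n,\ n+1.
\]
Modulo $\m^{n+1}$, the ideal $I$ is generated by $\binom{2n}n$ polynomials of degree at most $n$. Taking their coefficients to be indeterminates, we realize these modules as fibers of two fixed finitely generated graded modules over a graded algebra of finite type over a polynomial ring over $\ZZ$. By generic flatness and Noetherian induction, the fibers have finitely many Hilbert functions.
\end{proof}

\begin{remark}
For equidimensional Du Bois rings one may fix the dimension $d$ and the multiplicity $e$ instead of $n$, as in \cite{ST2}. Indeed, a minimal reduction $Q$ of the maximal ideal contains the integral closure of $Q^{d+1}$ by \cite[Corollary B]{MMRS}. The colength of this integral closure is at most its multiplicity $(d+1)^de$ by \cite{MQS2}. So the embedding dimension is at most $d+(d+1)^de$.
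\end{remark}

We now relate Hilbert functions to approximations. With a constant depending on $R$, the second statement below is essentially due to Duarte \cite{Dua}.

\begin{lemma}\label{approx}
Let $R=S/I$ be Du Bois.
\begin{enumerate}
\item An approximation $F'$ of order $N>n$ of a free resolution of $R$ is a free resolution of $H_0(F')$. In particular, $H_0(F')$ has the same Betti numbers and depth as $R$.
\item There are an integer $\delta$, depending only on $n$, and a free resolution $F$ of $R$ with the following property. If $N>2\delta$, $I+\m^N=I'+\m^N$, and $S/I'$ has the same Hilbert function as $R$, then $S/I'$ is resolved by an approximation of $F$ of order $N-2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\partial,\partial'$ be the differentials, and let $z\in\m^kF_j$ with $j>0$ and $\partial'z=0$. Then $\partial z\in\m^{k+N}F_{j-1}$. Applying Proposition \ref{AR}(3) twice, we write $z=\partial y+z_1$ with $z_1\in\m^{k+N-n}F_j$ and $y\in\m^{\max\{k-n,0\}}F_{j+1}$. Then $z-\partial'y$ is a cycle in $\m^{k+1}F_j$. Iterating and using completeness, we see that $z$ is a boundary in $F'$. The last assertion holds because $F\otimes K=F'\otimes K$.

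(2) The graded Betti numbers of a homogeneous ideal are bounded by those of the lexicographic ideal with the same Hilbert function \cite{Big}. So by Theorem \ref{finite} all shifts in the minimal resolution of $\gr(R)$ over $\gr(S)$ are at most some $\delta=\delta(n)$.

Let $\cS=S[v,\m v^{-1}]$ be the extended Rees algebra, with $\deg v=-1$. Put $\cI=IS[v^{\pm1}]\cap\cS$ and define $\cI'$ similarly. Choose $f_i\in I$ of orders $d_i\leq\delta$ whose initial forms generate the initial ideal of $I$, and choose $f_i'\in I'$ congruent to $f_i$ modulo $\m^N$. Since the Hilbert functions agree, the same forms generate the initial ideal of $I'$. Hence $\cI$ and $\cI'$ are generated by the $f_iv^{-d_i}$ and the $f'_iv^{-d_i}$, and they agree modulo $v^{N-\delta}$.

As $v$ is a nonzerodivisor on $\cS/\cI$ and $\cS/\cI'$, their minimal graded resolutions reduce modulo $v^{N-\delta}$ to minimal resolutions of the same module. After a change of bases in the second resolution, the differentials therefore agree modulo $v^{N-\delta}$. Their entries have degree $l\geq-\delta$, and the degree $l$ part of $v^{N-\delta}\cS$ is $\m^{l+N-\delta}v^{-l}$. Setting $v=1$ gives the required resolutions.
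\end{proof}

\section{The main result}\label{mainsec}

We first prove stability with an explicit order. The case $J=I$ of the following theorem suffices for a fixed ring $R$. The freedom to resolve a nearby ideal $J$, which need not define a Du Bois ring, will give uniformity.

\begin{theorem}\label{explicit}
Let $K=\CC$. Let $0\neq J\subseteq\m$ be an ideal with a log resolution $\pi\colon Y\to\Spec S$ such that all coefficients of the divisor of $J\cO_Y$ are at most $c$, and put
\[
N=2(n+1)(c+1).
\]
Suppose that $R=S/I$ is Du Bois and $I+\m^N=J+\m^N$. If $F'$ is an approximation of order $N$ of a free resolution $F$ of $R$, then $R'=H_0(F')$ is Du Bois.
\end{theorem}
\begin{proof}
Write $R'=S/I'$ and $X'=\Spec R'$. If $I=\m$ then $I'=\m$. So we may assume that the reduced ring $R$ has positive depth. By Lemma \ref{approx}, $F'$ is a free resolution of $R'$ and $\depth R'>0$.

The symbols $H$ and $Z$ refer to the resolution $Y$ of $J$. At a point of $E\setminus Z$ we have $J\cO_Y\supseteq\cO_Y(-cE)$. As $N>c$, Nakayama's lemma gives
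\begin{equation}\label{outside}
I\cO_Y=I'\cO_Y=J\cO_Y\supseteq\cO_Y(-cE)\quad\text{at the points of }E\setminus Z.
\end{equation}
Choose log resolutions $Y_1$ of $I$ and $Y'$ of $I'$ with morphisms $\mu_1\colon Y_1\to Y$ and $\mu'\colon Y'\to Y$. By \eqref{outside}, the ideals $I$ and $I'$ vanish only on $E$ near any point of $E\setminus Z$. Hence $\mu_1(Z_1)\subseteq Z$ and $\mu'(Z')\subseteq Z$.

Put $\cA=\pi^*F$, $\cA'=\pi^*F'$ and $s=c(n+1)$. By \eqref{outside} and Lemma \ref{completion}, for both complexes the maps $H^j_k\to\widehat H^j_k$ have kernel and cokernel killed by $u^s$. We write these maps as $\eta\mapsto\widehat\eta$. Since $F'$ approximates $F$, the two complexes have a common quotient
\[
\overline\cA=\cA/\cA(-NE)=\cA'/\cA'(-NE).
\]

We will verify the hypothesis of Corollary \ref{criterion} for $R'$ and $Y'$. Fix a class in $H^j(U,\cO_{X'})$, coming from $H^j_{k_0}(\cA')$ for some $k_0\geq0$. Apply Proposition \ref{hodge} to $Y$, $Y_1$ and $Y'$ with some $b>k_0+2n$.

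\medskip
\noindent\emph{Step 1. The map $\mu_1^*\colon V^j_\lambda(Y)\to V^j_\lambda(Y_1)$ is surjective for $\lambda\leq k_0+n$.}

Let $h$ and $t$ be local equations of $H$ and $E$ on $Y$. Then $(ht)^c\in J\cO_Y$. Since $J\subseteq I+\m^N$ and $I$ vanishes on $H_1$, we get $h^c\in t^{N-c}\cO_{H_1}$. As $N-c\geq c(n+1)$, the function $h$ is divisible by $t^{n+1}$ on each of the regular components of $H_1$. Locally on $Y_1$ the divisors $H_1$ and $E_1$ are defined by monomials in disjoint sets of coordinates, so
\begin{equation}\label{small}
h\in t^{n+1}\cO_{H_1}.
\end{equation}

Put $\kappa=\lceil\lambda\rceil+n$ and $\nu=\max\{\lceil\lambda\rceil-1,-\frac1e\}$, so that $\nu<\lambda\leq\kappa<b$. The sheaves
\[
\cQ=\cO_H(\kappa E)/\cO_H(\nu E),\qquad\cQ_1=\cO_{H_1}(\kappa E_1)/\cO_{H_1}(\nu E_1)
\]
are killed by $t^{n+1}$. By \eqref{small}, the natural map $\cO_Y(\kappa E)\to\mu_{1*}\cQ_1$ factors through $\cQ$. Moreover $\cQ$ is killed by $J+\m^N$, hence by $I$. So the natural map $H^j_\kappa(\cA)\to H^j(\cQ_1)$ factors through $H^j(\cQ)$.

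By Proposition \ref{AR}(1) for $Y_1$, the image of $H^j_\kappa(\cA)\to H^j_\kappa(\cO_{H_1})$ contains $H^j_{\kappa-n}(\cO_{H_1})$, and in particular $V^j_\lambda(Y_1)$. Hence $V^j_\lambda(Y_1)$ lies in the image of $H^j(\cQ)\to H^j(\cQ_1)$. By Proposition \ref{hodge}, this last map is the direct sum of the maps $\mu_1^*\colon V^j_{\lambda'}(Y)\to V^j_{\lambda'}(Y_1)$ for $\nu<\lambda'\leq\kappa$. This proves Step 1.

\medskip
For $0\leq k<b$, let $T_k\subseteq\widehat H^j_k(\cO_Y)$ be the sum of the images of the $V^j_\lambda(Y)$ with $\lambda\leq k$, together with the image of $\m$ if $j=0$. The degree zero term of each of $\cA$ and $\cA'$ is $\cO_Y$. So an element of $T_k$ defines classes in $\widehat H^j_k(\cA)$ and $\widehat H^j_k(\cA')$, and these have the same image in $\widehat H^j_k(\overline\cA)$. In particular it defines a class in $\widehat H^j_\infty(\cA')=H^j(U,\cO_{X'})$.

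\medskip
\noindent\emph{Step 2. If $0\leq k\leq k_0+n$ and $\eta\in H^j_k(\cA)$, then there is $\tau\in T_k$ with $u^{n+s}(\widehat\eta-\tau)=0$ in $\widehat H^j_{k+n+s}(\cA)$.}

Since $\mu_1(Z_1)\subseteq Z$, the map $H^j_k(\cA)\to H^j_k(\cO_{H_1})$ factors through $\widehat H^j_k(\cA)$. The map $T_k\to H^j_k(\cO_{H_1})$ is surjective, by Step 1, Proposition \ref{hodge}(1) with $\nu=-\frac1e$, and \eqref{ideal form} for $R$. Choose $\tau\in T_k$ such that $\widehat\eta-\tau$ maps to zero in $H^j_k(\cO_{H_1})$. We have $u^s(\widehat\eta-\tau)=\widehat\beta$ for some $\beta\in H^j_{k+s}(\cA)$. Then $\beta$ maps to zero in $H^j_{k+s}(\cO_{H_1})$, so $u^n\beta=0$ by Proposition \ref{AR}(1).

\medskip
\noindent\emph{Step 3. If $0\leq k\leq k_0$, then every $\eta'\in H^j_k(\cA')$ has the same image in $H^j(U,\cO_{X'})$ as some element of $T_{k+n}$.}

We use induction on $k$. By \eqref{levels}, $H^j_0(\cA')$ is $R'$ for $j=0$ and is zero otherwise. This settles the case $k=0$, because $V^0_0(Y)$ contains the constants.

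Let $k>0$ and let $\overline\eta\in H^j_k(\overline\cA)$ be the image of $\eta'$. The obstruction to lifting $\overline\eta$ to $H^j_k(\cA)$ is an element of $H^{j+1}_{k-N}(\cA)$ killed by $u^N$. By Proposition \ref{AR}(2) it is killed by $u^n$, so $u^n\overline\eta$ lifts to some $\eta\in H^j_{k+n}(\cA)$. Let $\tau\in T_{k+n}$ be given by Step 2 for $\eta$. Then
\[
u^{n+s}\big(u^n\widehat{\eta'}-\tau\big)\in\widehat H^j_{k+2n+s}(\cA')
\]
maps to zero in $\widehat H^j_{k+2n+s}(\overline\cA)$. It is therefore of the form $u^N\gamma$, and $u^s\gamma$ comes from a class $\eta''\in H^j_{k+2n+2s-N}(\cA')$. In $H^j(U,\cO_{X'})$ we have $\eta'=\tau+\eta''$. Since $N>2n+2s$, the level of $\eta''$ is less than $k$, and we apply the induction hypothesis to its image in level $k-1$.

\medskip
\noindent\emph{Step 4. Conclusion.}

By Step 3, the class we fixed is the sum of a trivial class and of the classes defined by certain $\xi_\lambda\in V^j_\lambda(Y)$. The class defined by $\xi_\lambda$ does not change if we compute it on $Y'$. In other words, it is the image of $\mu'^*\xi_\lambda\in V^j_\lambda(Y')$ under
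\[
\widehat H^j_\infty(\cO_{Y'})\longrightarrow\widehat H^j_\infty(\mu'^*\cA')=H^j(U,\cO_{X'}).
\]
Now suppose that the image of our class in $H^j_\infty(\cO_{H'})$ lies in $H^j(\cO_{H'}(-E'_{\red}))$. Then so does the image of $\sum_\lambda\mu'^*\xi_\lambda$. By Proposition \ref{hodge}(1) for $Y'$ and \eqref{injective}, every $\mu'^*\xi_\lambda$ is zero. Hence our class is trivial, and Corollary \ref{criterion} shows that $R'$ is Du Bois.
\end{proof}

Log resolutions of Du Bois rings in $n$ variables are not bounded, as the singularities $xy+z^i$ show. The next lemma replaces them by bounded resolutions of nearby ideals. It combines the limits of de Fernex and Musta\c{t}\u{a} \cite{dFM} with Popescu's theorem, in the manner of \cite{AS}.

\begin{lemma}\label{limit}
Let $K=\CC$, and let $I_1,I_2,\ldots\subseteq\m$ be ideals, each generated by $r$ elements and none contained in $\m^{n+1}$. Then there is an integer $c$ with the following property. For every $N>n+1$ and for infinitely many $i$, there is an ideal $J$ with $J+\m^N=I_i+\m^N$ that has a log resolution on which all coefficients of its divisor are at most $c$.
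\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter on the set of indices, and let $L$ be the corresponding ultrapower of $\CC$. It is an algebraically closed field. Taking the generators of the $I_i$ coefficient by coefficient, we obtain an $r$-tuple $f$ in $L[[x]]$ which generates a nonzero proper ideal. Choose a log resolution $Y\subseteq\mathbb P^M_{L[[x]]}$ of $(f)$ that is an isomorphism outside $V(f)$. Let $\mathcal D_1,\dots,\mathcal D_q$ be the ideals of the components of its divisor. Then
\begin{equation}\label{monomial}
(f)\cO_Y=\prod_l\mathcal D_l^{a_l},\qquad(x)\cO_Y=\prod_l\mathcal D_l^{b_l},
\end{equation}
and we take $c=\max_la_l$.

The map $\QQ[x]\to L[[x]]$ is regular, so $L[[x]]$ is a filtered colimit of smooth $\QQ[x]$-algebras \cite{Pop}. Hence $f$, $Y$ and the $\mathcal D_l$ descend to one such algebra $A$. After enlarging $A$, the following properties hold over $A$: the scheme $Y$ is locally defined by $M$ equations in $\mathbb P^M$, each $\mathcal D_l$ is locally generated by one element, \eqref{monomial} holds, and $Y$ maps isomorphically to the base outside $V(f)$.

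Fix $N$. As $A$ is finitely presented, the map $A\to L[x]/(x)^N$ is represented by $\QQ[x]$-algebra maps $A\to S/\m^N$, one for almost every $i$. For almost every $i$ this map sends $f$ to the chosen generators of $I_i$ modulo $\m^N$. By smoothness it lifts to a map $A\to S$. Let $J$ be generated by the image of $f$, and let $Y_i$ be the base change of $Y$. We claim that $Y_i$ is a log resolution of $J$ for almost every $i$.

For $P\subseteq\{1,\dots,q\}$, possibly empty, let $D_P$ be the subscheme defined by $\sum_{l\in P}\mathcal D_l$. Over $L[[x]]$ it has embedding dimension at most $n-|P|$ at every closed point. This is a bound on the rank of the sheaf of differentials of the reduction of $D_P$ modulo $(x)^2$, which is a scheme of finite type over $L$. So the same bound holds on $Y_i$ for almost every $i$. On the other hand, $D_P$ is locally defined by $M+|P|$ equations in $\mathbb P^M_S$, so its dimension at a closed point is at least $n-|P|$. Thus $Y_i$ is regular, and the $\mathcal D_l$ define a simple normal crossing divisor on it. The complement of this divisor is dense and maps isomorphically to $\Spec S\setminus V(J)$. The claim, and the bound on the coefficients, now follow from \eqref{monomial}.
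\end{proof}

\begin{theorem}\label{uniform}
For every $n$ there exists $N_0(n)>n$ such that, if $F'$ is an approximation of order $N_0(n)$ of a free resolution of a Du Bois quotient of $S$, then $H_0(F')$ is Du Bois.
\end{theorem}
\begin{proof}
We may assume that $K=\CC$. Suppose that for each $i>n$ there is a Du Bois ring $S/I_i$ with a free resolution having an approximation $F_i'$ of order $i$ such that $H_0(F_i')$ is not Du Bois. By Lemma \ref{approx}(1) we have $I_i\neq0$. Proposition \ref{AR} gives $I_i\cap\m^{n+1}\subseteq\m I_i$. Hence $I_i\not\subseteq\m^{n+1}$, and $I_i$ is generated by $\ell(S/\m^{n+1})$ elements. Let $c$ be given by Lemma \ref{limit} and put $N=2(n+1)(c+1)$. For some $i\geq N$ there is an ideal $J$ as in that lemma. Then $H_0(F'_i)$ is Du Bois by Theorem \ref{explicit}, a contradiction.
\end{proof}

We can now prove the Main Theorem.

\begin{theorem}\label{main}
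For every $n$ there exists $N$ with the following property. Let $(R,\m)$ and $(R',\m')$ be excellent local $\QQ$-algebras with $R/\m^N\cong R'/\m'^N$. Suppose that $R$ is Du Bois of embedding dimension at most $n$. Then $R'$ is Du Bois if and only if $R$ and $R'$ have the same Hilbert function.
\end{theorem}
\begin{proof}
Take $N=N_0(n)+2\delta(n)$, with $\delta$ as in Lemma \ref{approx}. We may assume that both rings are complete, and write $R=S/I$. Since $S$ is formally smooth over $\QQ$, the surjection $S\to R'/\m'^N$ lifts to a surjection $S\to R'$. Its kernel $I'$ satisfies $I+\m^N=I'+\m^N$ in $S$.

If $R'$ is Du Bois, then $\gr(R)\cong\gr(R')$ by Proposition \ref{AR}(3) and Lemma \ref{jet}. Conversely, suppose that the Hilbert functions agree. By Lemma \ref{approx}(2), $R'$ is resolved by an approximation of order $N_0(n)$ of a free resolution of $R$, and Theorem \ref{uniform} applies.
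\end{proof}

\begin{corollary}\label{CM}
For every $n$ there exists $N$ with the following property. Let $(R,\m)$ and $(R',\m')$ be excellent Cohen--Macaulay local $\QQ$-algebras of the same dimension and of embedding dimension at most $n$, with $R/\m^N\cong R'/\m'^N$. Then $R$ is Du Bois if and only if $R'$ is.
\end{corollary}
\begin{proof}
Suppose that $R$ is Du Bois. By Theorem \ref{finite}, its multiplicity $e$ is bounded in terms of $n$. A minimal reduction of $\m$ has colength $e$. If $N>e$, it corresponds to a parameter ideal of $R'$ of the same colength, so the multiplicity of $R'$ is at most $e$. By \cite{ST2}, the Hilbert functions of $R$ and $R'$ then lie in a finite set depending only on $n$. They agree in degrees less than $N$, so they are equal if $N$ is large. Now apply Theorem \ref{main}.
\end{proof}

Recall that $f_1,\dots,f_r$ is \emph{filter-regular} if each $f_i$ avoids the nonmaximal associated primes of $(f_1,\dots,f_{i-1})$.

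\begin{corollary}\label{sequence}
Let $(A,\m)$ be an excellent local $\QQ$-algebra and $f_1,\dots,f_r\in\m$ a filter-regular sequence. There exists $N$ such that for all $\varepsilon_1,\dots,\varepsilon_r\in\m^N$, the ring $A/(f_1+\varepsilon_1,\dots,f_r+\varepsilon_r)$ is Du Bois if and only if $A/(f_1,\dots,f_r)$ is. If the sequence is regular and $A/(f_1,\dots,f_r)$ is Du Bois, then $N$ can be chosen to depend only on the embedding dimension of $A$.
\end{corollary}
\begin{proof}
By the main theorem of \cite{MQS}, the two quotients have the same Hilbert function for $N\gg0$. So the first assertion follows from Theorem \ref{main}, applied in both directions. For the second, write $\widehat A$ as a quotient of $S$. The tensor product of a free resolution of $\widehat A$ with the Koszul complex on lifts of the $f_i$ resolves $\widehat A/(f_1,\dots,f_r)$. Replacing $f_i$ by $f_i+\varepsilon_i$ gives an approximation of order $N$, and Theorem \ref{uniform} applies.
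\end{proof}

\section{Local cohomology and rational singularities}\label{applications}

Ma, Quy and Smirnov also proved that a small perturbation does not increase the dimension of the non Cohen--Macaulay locus \cite[Section 4]{MQS}. In the Du Bois case we can control each local cohomology module separately. This is an analogue for perturbations of the flatness theorem of Koll\'ar and Kov\'acs \cite{KK2}.

\begin{proposition}
Let $R=S/I$ be Du Bois, and let $R'=H_0(F')$ for an approximation $F'$ of order $N_0(n)$ of a free resolution $F$ of $R$. Then $\Ext^j_S(R,S)$ and $\Ext^j_S(R',S)$ have the same dimension and multiplicity for all $j$. In particular, if one of $H^i_\m(R)$ and $H^i_\m(R')$ has finite length, then both have the same length.
\end{proposition}
\begin{proof}
Let $M$ be the dual complex of $F$, with cycles $C^j$ and boundaries $B^j$. Duality for the blowup of $\m$ gives $H^i_{k+n-1}(\pi^*F)=\Ext^i_S(\m^k,R)$ for $k\geq0$. So by Proposition \ref{AR}(2), a class in $\Ext^i_S(S/\m^k,R)$ that vanishes in $H^i_\m(R)$ already vanishes in $\Ext^i_S(S/\m^{k+n},R)$. By Matlis duality, the modules $H^j(M/\m^{k+n}M)$ and $H^j(M)$ have the same image in $H^j(M/\m^kM)$. It follows that
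\[
B^{j+1}\cap\m^{k+n}M^{j+1}\subseteq\m^kB^{j+1}\quad\text{for all }j\text{ and }k.
\]
(This is trivial if $I=0$.) The same holds for $F'$, as $R'$ is Du Bois. By Lemma \ref{jet}, the function
\[
k\longmapsto\ell\left(\frac{C^j+\m^kM^j}{B^j+\m^kM^j}\right)=\ell\left(\frac{M^j}{B^j+\m^kM^j}\right)-\ell\left(\frac{B^{j+1}}{\m^kB^{j+1}}\right)
\]
is then the same for $F$ and $F'$. By the Artin--Rees lemma it is the Hilbert--Samuel function of an $\m$-stable filtration of $C^j/B^j=\Ext^j_S(R,S)$, so it determines the dimension and the multiplicity.
\end{proof}

Finally, we turn to rational singularities. We reduce to the Du Bois case by adding variables.

\begin{theorem}\label{rational}
Suppose that $R=S/I$ has rational singularities. There exists $N$ such that every ring $R'=S/I'$ with $I+\m^N=I'+\m^N$ and with the same Hilbert function as $R$ has rational singularities. Consequently, rational singularities are preserved by sufficiently small perturbations of a filter-regular sequence in an excellent local $\QQ$-algebra.
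\end{theorem}
\begin{proof}
The second assertion follows from the first and \cite{MQS} after completion. For the first we may assume that $d=\dim R>0$.

Rational singularities are Du Bois \cite{Kov}. So by Lemma \ref{approx}, $R'$ is resolved by an approximation $F'$ of order $N-2\delta$ of a fixed free resolution $F$ of $R$. For $N\gg0$ the ring $R'$ is therefore Cohen--Macaulay of dimension $d$, and it is Du Bois, hence reduced. Choose $h\in\m$, nonzero in $R$, which is a linear combination of the minors of size $n-d$ of the Jacobian matrix of the generators of $I$ given by $F$. Let $h'$ be the same combination formed from $F'$. Then $h'\equiv h$ modulo $\m^{N-2\delta-1}$, and $R'_{h'}$ is regular. For $N\gg0$ the element $h'$ is part of a system of parameters of $R'$, so it is a nonzerodivisor.

Let $\rho\colon\widetilde X\to\Spec R$ be a resolution on which the divisor of $h$ has simple normal crossing support. Let $a\geq3$ be an upper bound for its coefficients, and put
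\[
q=y_1^a+\dots+y_{a-1}^a,\qquad W=\Spec R[[y]]/(h-q),\qquad W'=\Spec R'[[y]]/(h'-q).
\]

We claim that $W$ is Du Bois. Let $\widetilde W\to W$ be the base change of $\rho$. At a closed point, after completing and extending the residue field, $\widetilde W$ is a hypersurface $z^\alpha=q$ with all $\alpha_i\leq a$. The log canonical thresholds of $z^\alpha$ and $q$ are at least $\frac1a$ and $\frac{a-1}a$. By the Thom--Sebastiani formula, the threshold of $z^\alpha-q$ is $1$, so $\widetilde W$ is Du Bois \cite{KK}. Since $\RR\rho_*\cO_{\widetilde X}=R$ and $h-q$ is a nonzerodivisor both upstairs and downstairs, the derived pushforward of $\cO_{\widetilde W}$ is $\cO_W$. The claim follows from Kov\'acs' splitting criterion \cite{Kov,GM}.

The complex defining $W'$, namely the tensor product of $F'$ with the Koszul complex on $h'-q$, approximates the corresponding free resolution for $W$. As $a$ does not depend on $N$, Theorem \ref{uniform} shows that $W'$ is Du Bois for $N\gg0$. It is also Cohen--Macaulay, so every section of $\omega_{W'}$ has at most a simple pole along any divisor over $W'$. This follows, as in \cite{KSS}, by dualizing the map $\RR g_*\cO_V(-\Sigma)\to\underline\Omega^0_{W'}=\cO_{W'}$, where $g\colon V\to W'$ is a log resolution and $\Sigma$ is the reduced preimage of the singular locus.

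Let $\rho'\colon\widetilde X'\to\Spec R'$ be a resolution that is an isomorphism outside $V(h')$. By Kempf's criterion (see \cite{Mur} for excellent schemes), it remains to show that $\rho'_*\omega_{\widetilde X'}=\omega_{R'}$. Suppose that some $\theta\in\omega_{R'}$ has a pole of order $l\geq1$ along a prime divisor of $\widetilde X'$. Let $z$ be a uniformizer at its generic point. There $h'=\epsilon z^m$, with $\epsilon$ a unit and $m\geq1$. The base change of $W'$ is locally the hypersurface $\epsilon z^m=q$ in a regular scheme with parameters $z,y_1,\dots,y_{a-1}$. By adjunction, $\theta$ defines a section of $\omega_{W'}$, and this section is $z^{-l}$ times a generator of the canonical module of the hypersurface.

Now give $z$ the weight $a$ and each $y_i$ the weight $m$. The equation $\epsilon z^m-q$ has weight $am$, and its initial form is reduced. So the weighted blowup extracts a divisor over $W'$. By adjunction, one plus the order of our section along this divisor is a positive multiple of
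\[
a+(a-1)m-am-la=a(1-l)-m<0.
\]
The section thus has a pole of order at least two, a contradiction.
\end{proof}

\end{document}
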